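\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\K}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Singular Abreu equations for nonconvex Lagrangians]{On approximating minimizers with a convexity constraint by singular Abreu equations: nonconvex Lagrangians and the selection problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For convex Lagrangians, variational problems with a convexity constraint can be approximated by fourth order equations of Abreu type; see the works of Carlier--Radice, Le, Le--Zhou and Kim. We obtain such an approximation of global minimizers for every smooth Lagrangian in every dimension $n\geq2$, with no convexity or growth assumption. A vanishing term of order zero lets us prescribe the minimizer that is reached. Without this term, the solutions can fail to converge even for smooth convex data, which answers a question of Le. The method also applies to Newton's problem of minimal resistance.
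\end{abstract}
\maketitle

\section{Introduction}

This note concerns the approximation of variational problems with a convexity constraint by singular Abreu equations. The main theorem of Le \cite{L2} and its later extensions \cite{LZ,L4,K} require a convex Lagrangian, and they give convergence along a subsequence. Here we remove the convexity of the Lagrangian, and we decide whether the subsequence is needed. We first describe the setting.

\subsection{The approximation problem}
Let $\Omega\subset\R^n$ ($n\geq2$) be a bounded, smooth, uniformly convex domain with a smooth, uniformly convex defining function $\rho$. Let $\Omega_0\subset\subset\Omega$ be a convex domain. Let $\varphi,\psi\in C^\infty(\ov\Omega)$, where $\varphi$ is convex and $\min_{\p\Omega}\psi>0$. Given a smooth Lagrangian $F(x,z,p)$ on $\R^n\times\R\times\R^n$, consider
\begin{equation}\label{prob}
\inf_{v\in\bar S}J(v),\qquad J(v):=\int_{\Omega_0}F(x,v,Dv)\,dx,
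\end{equation}
where
$$\bar S=\bar S[\varphi,\Omega_0]:=\{v:\ov\Omega\to\R\mid v\text{ is convex and }v=\varphi\text{ on }\ov\Omega\setminus\Omega_0\}.$$
The set $\bar S$ is equi-Lipschitz and compact in the uniform norm, and uniform convergence in $\bar S$ implies a.e.\ convergence of the gradients. Thus $J$ is continuous on $\bar S$. The set $\cM$ of minimizers is therefore nonempty and compact, whether or not $F$ is convex.

Fix $0\leq\theta<1/n$. Put $C_\varphi=0$ if $\varphi$ is uniformly convex, $C_\varphi=1$ otherwise, and
$$\varphi_\e:=\varphi+C_\varphi\e^{\frac1{3n^2}}(e^\rho-1).$$
We write $(U^{ij})$ and $(u^{ij})$ for the cofactor matrix and the inverse of $D^2u$, and we sum over repeated indices. Building on \cite{CR,L1}, Le \cite{L2} studied the second boundary value problem
\begin{equation}\label{sys}
\e U^{ij}w_{ij}=f_\e,\quad w=(\det D^2u)^{\theta-1}\quad\text{in }\Omega,\qquad u=\varphi,\quad w=\psi\quad\text{on }\p\Omega,
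\end{equation}
with right-hand side
\begin{equation}\label{fold}
f_\e=\begin{cases}F_z(x,u,Du)-\diver\big(F_p(x,u,Du)\big)&\text{in }\Omega_0,\\ \e^{-1}(u-\varphi_\e)&\text{in }\Omega\setminus\Omega_0.\end{cases}
\end{equation}
For $\theta=0$, the fourth order operator is that of Abreu \cite{Ab}. By a \emph{solution} we always mean a uniformly convex solution in $W^{4,q}(\Omega)$ with $q>n$. The known results concern the range
\begin{equation}\label{range}
\theta=0,\quad\text{or}\quad n=2,\quad\text{or}\quad F\text{ is independent of }p.
\end{equation}

\begin{thm}[{\cite[Theorem 1.4]{L2}, \cite[Theorem 1.1]{L4}}]\label{old}
Assume that \eqref{range} holds and that $\Omega_0$ is smooth. Let $F=F^0(x,z)+F^1(x,p)$, where, for $x\in\Omega_0$, the function $F^0$ is convex in $z$ and
$$0\leq(F^1_{p_ip_j})\leq C_*I_n,\qquad|F^1_{p_ix_i}|\leq C_*(1+|p|)\quad\text{for each }i.$$
Then \eqref{sys}--\eqref{fold} has a solution $u_\e$ for small $\e>0$. Along a subsequence of $\e\to0$, any such solutions converge locally uniformly in $\Omega$ to an element of $\cM$.
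\end{thm}

Le--Zhou \cite{LZ} treated power costs in the plane by also regularizing the Lagrangian. For $\theta=0$, Kim \cite{K} removed the splitting and the quadratic growth for Lagrangians convex in $z$ and $p$, using a penalty adapted to the growth of $F$. In \cite[Theorem 1.8]{L2}, $F^0$ may be semiconvex when $n=2$, but convergence is proved when $F^1$ is so convex that $J$ is still convex on $\bar S$. This leaves two questions, the second of which is raised in \cite[Remark 1.5]{L2}.
\begin{quote}\it
{\rm({\bf Q1})} Can global minimizers of \eqref{prob} be approximated by solutions of singular Abreu equations when $F$ has no convexity?

\noindent{\rm({\bf Q2})} If \eqref{prob} has several minimizers, does \eqref{sys}--\eqref{fold} select one of them?
\end{quote}

\subsection{Examples with nonconvex or degenerate Lagrangians}\mbox{}

\noindent{\it Newton's problem.} A convex body of height at most $L$ over $\Omega$ has least resistance if its profile minimizes
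\begin{equation}\label{newton}
N(v):=\int_\Omega\frac{dx}{1+|Dv|^2}\quad\text{over}\quad\mathcal N:=\{v\text{ convex in }\Omega,\ -L\leq v\leq0\}.
\end{equation}
The integrand is neither convex nor concave; see \cite{BFK,LRP}.

\noindent{\it The monopolist's problem.} In the Rochet--Chon\'e model \cite{RC}, $F=(c(p)-x\cdot p+z)\gamma(x)$, where $\gamma$ is the density of consumers and $c(p)$ is the cost of the product $p$. The results above require $c$ to be convex.

\noindent{\it Elastic shells.} The Lagrangians arising in \cite{T} are affine in $z$ and independent of $p$. Their minimizers need not be unique, so {\bf Q2} is relevant to them.

\subsection{The main results}
We modify \eqref{fold} in two ways. First, we fix cutoff functions
$$\chi_\e\in C_c^\infty(\Omega_0),\qquad0\leq\chi_\e\leq1,\qquad\int_{\Omega_0}(1-\chi_\e)\,dx\leq\e.$$
If $F$ is independent of $p$ for $x$ near $\p\Omega_0$, we also allow $\chi_\e=1_{\Omega_0}$. Second, we fix $g\in L^\infty(\Omega_0)$ and $\delta\in\{0,1\}$, and put $\delta_\e=\delta/|\log\e|$. Our right-hand side is
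\begin{equation}\label{fnew}
f_\e=\begin{cases}\chi_\e F_z(x,u,Du)-\diver\big(\chi_\e F_p(x,u,Du)\big)+\delta_\e(u-g)&\text{in }\Omega_0,\\ \e^{-1}(u-\varphi_\e)&\text{in }\Omega\setminus\Omega_0.\end{cases}
\end{equation}
For $\chi_\e=1_{\Omega_0}$ and $\delta=0$, this is \eqref{fold}.

To define the associated energy, let
$$\K:=\{v\in C^{2,\alpha}(\ov\Omega)\text{ for some }\alpha>0\mid D^2v>0\text{ in }\ov\Omega,\ v=\varphi\text{ on }\p\Omega\}.$$
Let $G(t)=(t^\theta-1)/\theta$ if $\theta>0$, and $G(t)=\log t$ if $\theta=0$. At $x\in\p\Omega$, denote the outer unit normal by $\nu$, the tangent space by $T$, and the positive definite second fundamental form by $\mathrm{II}$. Let $\det_+X$ equal $\det X$ if $X\geq0$, and $0$ otherwise. For $v\in\K$, set
$$B(v):=\int_{\p\Omega}\psi\int_0^{(v-\varphi)_\nu}{\det}_+\big(D^2\varphi|_T+s\,\mathrm{II}\big)\,ds\,dS,\qquad\cR(v):=B(v)-\int_\Omega G(\det D^2v)\,dx,$$
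and
$$E_\e(v):=\int_{\Omega_0}\Big[\chi_\e F(x,v,Dv)+\frac{\delta_\e}2(v-g)^2\Big]dx+\frac1{2\e}\int_{\Omega\setminus\Omega_0}(v-\varphi_\e)^2dx+\e\cR(v).$$
Without growth conditions, $E_\e$ may be unbounded from below, so we minimize it on a fixed bounded set. By \cite[Corollary 2.2]{L2}, a convex $v\in C(\ov\Omega)$ with $v=\varphi$ on $\p\Omega$ satisfies $\|v\|_{L^\infty(\Omega)}\leq C+C\int_{\Omega\setminus\Omega_0}|v|\,dx$, where $C=C(n,\Omega_0,\Omega,\varphi)$. Hence we can fix $M$ so that, for all such $v$,
\begin{equation}\label{M}
\|v-\varphi\|_{L^2(\Omega\setminus\Omega_0)}\leq1\quad\Longrightarrow\quad\|v\|_{L^\infty(\Omega)}\leq M-1.
\end{equation}
We call a solution of \eqref{sys}, \eqref{fnew} \emph{minimizing} if it is a minimum point of $E_\e$ on $\{v\in\K:|v|\leq M\}$.

Our main theorem answers {\bf Q1}.

\begin{thm}\label{main}
Let $n\geq2$, and let $F$ be any smooth Lagrangian. Let $\theta=0$ or, more generally, assume \eqref{range}. There is $\e_0>0$, depending on $F$ only through an upper bound for $|F|$ on a fixed compact set, such that the following hold.
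\begin{enumerate}
\item[(i)] For $0<\e<\e_0$, the system \eqref{sys}, \eqref{fnew} has a minimizing solution $u_\e$, which lies in $W^{4,q}(\Omega)$ for all $q<\infty$. If $F$ is convex in $(z,p)$, there is no other solution.
\item[(ii)] Every sequence of minimizing solutions with $\e\to0$ has a subsequence that converges locally uniformly in $\Omega$ to a global minimizer of \eqref{prob}.
\item[(iii)] If $\delta=1$, every such limit is a point of $\cM$ nearest to $g$ in $L^2(\Omega_0)$. The whole family $u_\e$ then converges for every $g$ if $F$ is convex in $(z,p)$, and for a dense set of $g\in L^\infty(\Omega_0)$ in general. For $g\in\cM$, it converges to $g$.
\end{enumerate}
\end{thm}

The next theorem answers {\bf Q2} in the negative, for all $n$ and $\theta$. It shows that the subsequence cannot be removed from Theorem \ref{old}, or from Theorem \ref{main}(ii) when $\delta=0$.

\begin{thm}\label{nosel}
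Let $n\geq2$, $0\leq\theta<1/n$, $\Omega_0=B_1$, $\Omega=B_2$, $\varphi=|x|^2/2$ and $\psi=1$. There is a smooth Lagrangian $F(x,z)$, convex in $z$ and with $F_z$ bounded, for which \eqref{sys}--\eqref{fold} has exactly one solution $u_\e$ for each small $\e>0$, and $u_\e$ does not converge locally uniformly as $\e\to0$. If $\theta>0$, then $F$ can be taken linear in $z$.
\end{thm}

\begin{rem}
In Theorem \ref{main}(ii), one cannot allow arbitrary solutions, because every strict local minimizer $u$ is also a limit of solutions. Indeed, suppose that $J(v)>J(u)$ for all $v\in\bar S$ with $0<\|v-u\|_{L^\infty}\leq4r$. Take a smooth $\hat u$ with $|\hat u-u|<r$ on $\ov{\Omega_0}$. Add to $F$ a smooth nonnegative function of $(x,z)$ that vanishes for $|z-\hat u(x)|\leq2r$ and is large for $|z-\hat u(x)|\geq5r/2$. Since $\bar S$ is equi-Lipschitz, $u$ is the only minimizer of the new problem. The new minimizing solutions tend to $u$, so for small $\e$ they solve the system for $F$.
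\end{rem}

\begin{rem}
The first variation of $J$ in a direction $\phi$ contains the term $\int_{\p\Omega_0}\phi\,F_p\cdot\nu_0\,dS$, where $\nu_0$ is the normal to $\p\Omega_0$. This term does not appear in \eqref{fold}. The cutoff eliminates it and makes the system exactly variational. We do not know whether \eqref{fold} itself always approximates global minimizers for nonconvex, gradient-dependent $F$. We also do not treat $\theta>0$ for gradient-dependent $F$ when $n\geq3$.
\end{rem}

The same method applies to Newton's problem in its original form.

\begin{thm}\label{newt}
Let $L>0$, and let $\chi_\e\in C_c^\infty(\Omega)$ satisfy $0\leq\chi_\e\leq1$ and $\chi_\e\to1$ pointwise. For each $\e>0$, the system \eqref{sys} with $\theta=0$, $\varphi=0$, $\psi=1$ and
$$f_\e=\diver\Big(\frac{2\chi_\e Du}{(1+|Du|^2)^2}\Big)+\frac1\e\min\{u+L,0\}$$
has a solution $u_\e$. These solutions can be chosen so that every sequence $\e\to0$ has a subsequence along which $u_\e$ converges locally uniformly to a minimizer of \eqref{newton}.
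\end{thm}

The earlier works obtain solutions by degree theory, which for nonconvex $F$ does not say whether they minimize the energy. Our main step, Proposition \ref{exist}, constructs a regular global minimizer. We use $\det D^2u$ as the unknown, confine it to $[1/k,k]$, and prove that this restriction is inactive for large $k$. The upper bound for $\det D^2u$ in \cite{L4,K} uses the sign of $F_{p_ip_j}u_{ij}$. In its place, we use an auxiliary function built from the support function of $\Omega$.

Some ingredients come from elsewhere. A boundary energy like $B$ and the auxiliary function $\log w-Cu$ are due to Chau--Weinkove \cite{CW}. The identities \eqref{ids} are a form of the Legendre and gauge transformations used in \cite{LZ,KLWZ}. We rely on the H\"older estimates of \cite{L3,CGLWZ}. The term $\delta_\e(u-g)$ is the classical Tikhonov regularization. In finite dimensions, oscillating central paths with smooth convex data were found by Gilbert--Gonzaga--Karas \cite{GGK}.

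Section \ref{s2} contains two lemmas on convex functions, and Section \ref{s3} constructs regular minimizers. Theorems \ref{main}, \ref{nosel} and \ref{newt} are proved in Section \ref{s4}.

\section{Two convexity lemmas}\label{s2}

For $u\in\K$, we have $D^2u|_T=D^2\varphi|_T+(u-\varphi)_\nu\mathrm{II}$ on $\p\Omega$. The determinant of this matrix is $U^{\nu\nu}:=U^{ij}\nu_i\nu_j$. The function $s\mapsto\det_+(D^2\varphi|_T+s\,\mathrm{II})$ is continuous and nondecreasing. Hence $B$ is convex, and its derivative at $u$ in a direction $\phi\in C^2(\ov\Omega)$ with $\phi|_{\p\Omega}=0$ is $\int_{\p\Omega}\psi U^{\nu\nu}\phi_\nu\,dS$. Since $(U^{ij})$ is divergence free, for such $\phi$ and for $w\in W^{2,q}(\Omega)$ with $w|_{\p\Omega}=\psi$, we have
\begin{equation}\label{green}
\int_\Omega wU^{ij}\phi_{ij}\,dx=\int_\Omega U^{ij}w_{ij}\phi\,dx+\int_{\p\Omega}\psi U^{\nu\nu}\phi_\nu\,dS.
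\end{equation}

\begin{lem}\label{Rlem}
\begin{enumerate}
\item[(a)] There is $C=C(n,\theta,\Omega,\varphi,\psi)$ such that $\cR(v)\geq\|v\|_{L^\infty(\Omega)}-C$ for all $v\in\K$.
\item[(b)] Let $u\in\K\cap W^{4,q}(\Omega)$ with $q>n$, and suppose that $w=(\det D^2u)^{\theta-1}$ equals $\psi$ on $\p\Omega$. There is $c>0$, depending on $u$, such that for all $v\in\K$,
$$\cR(v)-\cR(u)\geq-\int_\Omega U^{ij}w_{ij}(v-u)\,dx+c\int_\Omega\min\{|D^2(v-u)|,|D^2(v-u)|^2\}\,dx.$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $t=(v-\varphi)_\nu$. The function $\det_+(D^2\varphi|_T+s\,\mathrm{II})$ vanishes for $s\leq-C$ and is at least $cs^{n-1}$ for $s\geq0$. Thus $B(v)\geq c\int_{\p\Omega}(t^+)^ndS-C$. The tangent plane of $v$ at any $y\in\p\Omega$ gives $-C-Ct^+(y)\leq v\leq\max\varphi$ in $\Omega$. Moreover, $G(\det D^2v)\leq C(1+\Delta v)$. By the divergence theorem,
$$\|v\|_{L^\infty(\Omega)}+\int_\Omega G(\det D^2v)\,dx\leq C+C\int_{\p\Omega}t^+dS.$$
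Since $n\geq2$, Young's inequality gives (a).

(b) On positive definite matrices, $\Gamma=G\circ\det$ satisfies
$$D^2\Gamma(X)[Y,Y]=(\det X)^\theta\big(\theta(\operatorname{tr}Z)^2-\operatorname{tr}Z^2\big),\qquad Z=X^{-1/2}YX^{-1/2}.$$
This form is negative definite because $n\theta<1$. For $X$ in a compact set, the convex function $Y\mapsto\Gamma(X)+D\Gamma(X)[Y-X]-\Gamma(Y)$ is therefore at least $c\min\{|Y-X|,|Y-X|^2\}$. Take $X=D^2u$ and $Y=D^2v$, so that $D\Gamma(X)=(wU^{ij})$. Integrating, and using \eqref{green} and the convexity of $B$, we obtain (b).
\end{proof}

\begin{lem}\label{proj}
Let $u$ be convex in $\Omega$, with $|u|\leq M$ and $\|u-\varphi\|_{L^2(\Omega\setminus\Omega_0)}\leq\eta$, where $0<\eta\leq1$. Then there is $v\in\bar S$ such that
$$\|u-v\|_{L^\infty(\Omega_0)}+\|Du-Dv\|^2_{L^2(\Omega_0)}\leq C(n,\Omega_0,\Omega,\varphi,M)\,\eta^{\frac1{n+2}}.$$
\end{lem}

\begin{proof}
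Fix convex domains $\Omega_0\subset\subset\Omega_1\subset\subset\Omega_2\subset\subset\Omega$. The function $u-\varphi$ is $C$-Lipschitz in a fixed neighborhood of $\ov{\Omega_2}$. If $y\notin\Omega_0$, then half of each ball centered at $y$ lies outside $\Omega_0$. Averaging over half balls of radius $r=c\eta^{2/(n+2)}$ gives
$$|u-\varphi|\leq Cr+Cr^{-n/2}\eta\leq\mu:=C\eta^{\frac2{n+2}}\quad\text{in }\Omega_2\setminus\Omega_0.$$
Let $l_y$ be the tangent plane of $\varphi$ at $y$. In $\Omega_1$, set
$$v=\max\Big\{u-\mu,\ \sup_{y\in\Omega_1\setminus\Omega_0}l_y\Big\}.$$
Then $v=\varphi$ in $\Omega_1\setminus\Omega_0$. Extended by $\varphi$, the function $v$ is locally convex, so it belongs to $\bar S$.

Let $x\in\Omega_0$, $y\in\Omega_1\setminus\Omega_0$ and $t=c\eta^{1/(n+2)}$. The point $y'=y+t(y-x)$ lies in $\Omega_2\setminus\Omega_0$. By convexity,
$$u(x)\geq u(y)-\frac{u(y')-u(y)}t\geq l_y(x)-Ct-\frac{3\mu}t.$$
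Hence $|u-v|\leq C\eta^{1/(n+2)}$ in $\Omega_1$. Finally, let $\xi\in C_c^\infty(\Omega_1)$ be nonnegative and equal to $1$ on $\Omega_0$. The nonnegative measures $\Delta u$ and $\Delta v$ have mass at most $C$ in $\Omega_1$. Integrating by parts, we get $\int\xi|D(u-v)|^2dx\leq C\|u-v\|_{L^\infty(\Omega_1)}$.
\end{proof}

\section{Existence of regular minimizers}\label{s3}

Besides the linear theory in \cite{GT}, we use the following results.

\smallskip
\noindent{\bf(A)} (\cite[Theorem 1.1]{TW}) Let $d\in C^\alpha(\ov\Omega)$ be positive, where $0<\alpha<1$. The problem $\det D^2u=d$, $u|_{\p\Omega}=\varphi$ has a unique convex solution. Its $C^{2,\alpha}(\ov\Omega)$ norm is bounded in terms of $n,\alpha,\Omega,\varphi,\min d$ and $\|d\|_{C^\alpha(\ov\Omega)}$. By the linear theory, $u\in W^{3,q}_{\rm loc}(\Omega)$ for all $q<\infty$ if $d$ is Lipschitz, $u\in W^{4,q}(\Omega)$ if $d\in W^{2,q}(\Omega)$ with $q>n$, and $u\in C^\infty(\ov\Omega)$ if $d\in C^\infty(\ov\Omega)$.

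\smallskip
\noindent{\bf(B)} (\cite[Theorem 1.2]{L3} for $n=2$, \cite[Theorem 1.4]{CGLWZ} for $n\geq3$) Let $u\in\K\cap C^\infty(\ov\Omega)$ satisfy $1/k\leq\det D^2u\leq k$. Let $q>n$, $\mathbf F\in W^{1,q}(\Omega;\R^n)$ and $w\in W^{2,q}(\Omega)$. If $U^{ij}w_{ij}=\diver\mathbf F$ in $\Omega$ and $w=\psi$ on $\p\Omega$, then
$$\|w\|_{C^\alpha(\ov\Omega)}\leq C(1+\|\mathbf F\|_{L^\infty(\Omega)}),$$
where $\alpha\in(0,1)$ and $C$ depend only on $n,k,\Omega,\varphi,\psi$.

\smallskip
\noindent{\bf(C)} (\cite{Bo}) If $\Psi\in W^{2,q}_{\rm loc}$, $q>n$, has a local minimum at $x_0$, and $(a^{ij})\geq0$ is bounded, then $\operatorname{ess\,lim\,sup}_{x\to x_0}a^{ij}\Psi_{ij}\geq0$.

\smallskip
We also note that, by comparison with the barriers $\varphi\pm C\rho$,
\begin{equation}\label{barrier}
u\in\K,\quad\det D^2u\leq\Lambda\quad\Longrightarrow\quad|u|+|Du|\leq C(n,\Omega,\varphi,\Lambda)\quad\text{in }\Omega.
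\end{equation}

\begin{prop}\label{exist}
Let $H=H^0(x,z)+H^1(x,z,p)$ be bounded from below on $\Omega\times\R\times\R^n$. Assume that:
\begin{itemize}
\item $H^0$ is measurable in $x$ and $C^1$ in $z$, and $H^0,H^0_z$ are bounded on bounded sets;
\item $H^1$ is smooth and vanishes for $x$ outside a compact subset of $\Omega$;
\item $\theta=0$, or $n=2$, or $H^1\equiv0$.
\end{itemize}
Then $E(v):=\int_\Omega H(x,v,Dv)\,dx+\cR(v)$ has a minimizer $u$ over $\K$ which lies in $W^{4,q}(\Omega)$ for all $q<\infty$ and satisfies
$$U^{ij}w_{ij}=f[u]:=H_z(x,u,Du)-\diver\big(H_p(x,u,Du)\big),\qquad w=(\det D^2u)^{\theta-1},\qquad w|_{\p\Omega}=\psi.$$
\end{prop}

\begin{proof}
For $k>1$, let $\K_k=\{v\in\K:1/k\leq\det D^2v\leq k\}$. Define the Lipschitz, nonincreasing function
$$\tau(s)=\begin{cases}k&\text{if }s\leq k^{\theta-1},\\ s^{1/(\theta-1)}&\text{if }k^{\theta-1}\leq s\leq k^{1-\theta},\\ 1/k&\text{if }s\geq k^{1-\theta}.\end{cases}$$

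\noindent{\it Step 1: A truncated system.} We show that there are $u\in\K_k$ and $w\in\bigcap_{q<\infty}W^{2,q}(\Omega)$ with
\begin{equation}\label{trunc}
E(u)=\min_{\K_k}E,\qquad\det D^2u=\tau(w),\qquad U^{ij}w_{ij}=f[u],\qquad w|_{\p\Omega}=\psi.
\end{equation}
In this step, constants may depend on $k$.

Take a nonnegative $\xi\in C_c^\infty(\R^n)$ whose integer translates sum to $1$. For small $h>0$, let $\xi_m(x)=\xi(x/h-m)$. We keep the finitely many $m\in\mathbb Z^n$ for which $\mu_m:=\int_\Omega\xi_m\,dx>0$. For a vector $a=(a_m)$ with positive entries, let $d_a=\sum_ma_m\xi_m$, and let $u_a\in\K\cap C^\infty(\ov\Omega)$ solve $\det D^2u_a=d_a$. Define
$$E^h(a)=\int_\Omega H(x,u_a,Du_a)\,dx+B(u_a)-\sum_m\mu_mG(a_m).$$

We use the following observation twice. Suppose that $d$ is bounded in $C^\alpha(\ov\Omega)$ and that $|a_m-d|\leq Ch^\alpha$ on $\ov\Omega\cap\operatorname{supp}\xi_m$ for each $m$. Then $|d_a-d|\leq Ch^\alpha$ and $|Dd_a|=|\sum_m(a_m-d)D\xi_m|\leq Ch^{\alpha-1}$. Considering distances larger and smaller than $h$ separately, we find that $\|d_a\|_{C^\alpha(\ov\Omega)}\leq C$, independently of $h$.

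Let $a^h$ minimize $E^h$ over the cube $1/k\leq a_m\leq k$. Write $u^h=u_{a^h}$, with cofactor matrix $U_h$. Let $w^h\in\bigcap_qW^{2,q}(\Omega)$ solve the linear problem $U_h^{ij}w^h_{ij}=f[u^h]$, $w^h|_{\p\Omega}=\psi$. By the implicit function theorem, $a\mapsto u_a$ is $C^1$ into $C^{2,\alpha}(\ov\Omega)$. At $a^h$, the derivative $\phi=\p u_a/\p a_m$ solves $U_h^{ij}\phi_{ij}=\xi_m$, $\phi|_{\p\Omega}=0$. By \eqref{green},
$$\frac{\p E^h}{\p a_m}(a^h)=\int_\Omega f[u^h]\phi\,dx+\int_{\p\Omega}\psi U_h^{\nu\nu}\phi_\nu\,dS-\mu_mG'(a_m^h)=\int_\Omega w^h\xi_m\,dx-\mu_m(a_m^h)^{\theta-1}.$$
The optimality conditions on the cube therefore read
\begin{equation}\label{opt}
a^h_m=\tau\Big(\frac1{\mu_m}\int_\Omega w^h\xi_m\,dx\Big).
\end{equation}

By \eqref{barrier}, $|u^h|+|Du^h|\leq C$. Using the Newtonian potential of $1_\Omega H_z(x,u^h,Du^h)$, we can write $f[u^h]=\diver\mathbf F$ with $\mathbf F\in W^{1,q}$ and $|\mathbf F|\leq C$. By (B), $w^h$ is bounded in $C^\alpha(\ov\Omega)$ for some $\alpha$ independent of $h$. By \eqref{opt} and the observation, applied to $d=\tau(w^h)$, so is $d_{a^h}$. By (A), $u^h$ is bounded in $C^{2,\alpha}(\ov\Omega)$, and then $w^h$ is bounded in each $W^{2,q}(\Omega)$. Along a subsequence, $u^h\to u$ in $C^2(\ov\Omega)$, and $w^h\to w$ uniformly and weakly in $W^{2,q}(\Omega)$. The limit satisfies the equations in \eqref{trunc}, and $E^h(a^h)\to E(u)$.

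Given $v\in\K_k$, let $b^h_m$ be a value of $\det D^2v$ on $\ov\Omega\cap\operatorname{supp}\xi_m$. By the observation and (A), $u_{b^h}\to v$ in $C^2(\ov\Omega)$. Thus $E^h(a^h)\leq E^h(b^h)\to E(v)$, which proves \eqref{trunc}.

\smallskip
\noindent{\it Step 2: Basic identities.} From now on, $k$ is large and constants do not depend on $k$. Write $d=\tau(w)$ and $f=f[u]$. Since $E(u)\leq E(\varphi+\rho)$, Lemma \ref{Rlem}(a) gives $|u|\leq C$. By convexity, $|Du|\leq R$ on the $x$-support of $H^1$, for some constant $R$. Hence
\begin{equation}\label{fb}
|f|\leq C_0+C_0\,1_{\{|Du|\leq R\}}\Delta u.
\end{equation}
As $d$ is Lipschitz, $u\in W^{3,q}_{\rm loc}(\Omega)$. Set
$$\cL\phi=u^{ij}\phi_{ij}-u^{ij}(\log d)_i\phi_j,\qquad Z(s)=\int_1^s\tau(t)\,dt,\qquad\zeta=Z(w),\qquad u^*=x\cdot Du-u.$$
Differentiating $\log\det D^2u=\log d$ gives $\cL u_l=0$. Also $D\zeta=d\,Dw$. It follows that, almost everywhere and for any smooth $P$,
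\begin{equation}\label{ids}
\cL\zeta=f,\qquad\cL\big(P(Du)\big)=P_{lm}(Du)u_{lm},\qquad\cL u^*=n,\qquad\cL u=n+\kappa u^{ij}\zeta_iu_j.
\end{equation}
Here $\kappa=\frac1{1-\theta}w^{\theta/(1-\theta)}$ where $1/k<d<k$, and $\kappa=0$ elsewhere, so that $D\log d=-\kappa D\zeta$ a.e. In particular, $0\leq\kappa\leq2$ where $w\leq1$.

\smallskip
\noindent{\it Step 3: Lower bound for $w$.} Let $P_0(p)=\max_{y\in\ov\Omega}p\cdot y$. For $p\neq0$, the maximum is attained at a single point $y(p)=DP_0(p)$, which is continuous and $0$-homogeneous in $p$. Let $P$ be the convolution of $P_0$ with the standard Gaussian. Then $|P-P_0|\leq C$. Moreover, $D^2P>0$ everywhere, since $\p_{ee}P_0$ is a nonzero nonnegative measure for every unit vector $e$. The function
$$\omega(p):=P_0(p)-p\cdot DP(p)$$
is the Gaussian average over $p'$ of $p\cdot(y(p)-y(p-p'))$. By the maximizing property of $y$,
$$0\leq p\cdot\big(y(p)-y(p-p')\big)\leq p'\cdot\big(y(p)-y(p-p')\big).$$
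Hence $0\leq\omega\leq C$, and $\omega(p)\to0$ as $|p|\to\infty$ by dominated convergence.

Choose $A_1>0$ such that $A_1D^2P\geq2C_0I_n$ on $\{|p|\leq R\}$, and define $A_2$ by $nA_2=C_0+nA_1+1$. Consider
$$\Psi=\zeta-A_1\big(P(Du)-u^*\big)-A_2u.$$
Since $Du(x)\cdot(y-x)\leq u(y)-u(x)$ for $y\in\ov\Omega$, we have $0\leq P_0(Du)-x\cdot Du\leq C$. Thus $|\Psi-\zeta|\leq C$, although no global gradient bound is available yet.

Let $\Psi$ attain its minimum over $\ov\Omega$ at $x_0$. We claim that $\zeta(x_0)\geq-C$. This is clear if $x_0\in\p\Omega$ or $w(x_0)\geq1$. Otherwise, \eqref{fb} and \eqref{ids} give, a.e.\ near $x_0$,
\begin{equation}\label{LPsi}
\cL\Psi\leq-1-\tfrac12A_1P_{lm}(Du)u_{lm}+2A_2\max\{-u^{ij}\zeta_iu_j,0\}.
\end{equation}
From $D\Psi(x_0)=0$ we get $\zeta_i=A_1(P_l(Du)-x_l)u_{li}+A_2u_i$ at $x_0$. At this point, therefore,
$$u^{ij}\zeta_iu_j=A_1\big(DP(Du)-x\big)\cdot Du+A_2u^{ij}u_iu_j\geq-A_1\omega(Du).$$
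The right-hand side of \eqref{LPsi} is continuous, and the first order part of $\cL\Psi$ tends to $0$ at $x_0$. By (C),
$$1+\tfrac12A_1P_{lm}(Du)u_{lm}\leq2A_1A_2\,\omega(Du)\quad\text{at }x_0.$$
Since $\omega$ vanishes at infinity, this first gives $|Du(x_0)|\leq C$. Then $D^2P(Du(x_0))\geq cI_n$, so the same inequality gives $\Delta u(x_0)\leq C$, and hence $d(x_0)\leq C$. For large $k$, we conclude that $w(x_0)=d(x_0)^{\theta-1}\geq c$. The claim follows.

Consequently $Z(w)\geq-C$ in $\Omega$. Since $\int_0^1s^{1/(\theta-1)}ds=\infty$, for large $k$ we obtain $w\geq c>0$ in $\Omega$. Thus $d\leq C$, and $|Du|\leq C$ in $\Omega$ by \eqref{barrier}.

\smallskip
\noindent{\it Step 4: Upper bound for $w$.} Suppose first that $\theta=0$. By \eqref{fb} and \eqref{ids},
$$\cL\Big(\zeta+\frac{C_0}2|Du|^2+\frac{C_0}nu^*\Big)=f+C_0\Delta u+C_0\geq0.$$
The maximum principle \cite[Theorem 9.1]{GT} gives $\zeta\leq C$. Since $Z$ is increasing and $Z=\log$ on $[1/k,k]$, we get $w\leq C$ for large $k$.

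If $n=2$, then $\operatorname{tr}U=\Delta u$. If $H^1\equiv0$, then $f$ is bounded. In either case, $U^{ij}(w+C_0|x|^2/2)_{ij}\geq-C$. We have $\det U=d^{n-1}$ and $1/d\leq(1+w)^{1/(1-\theta)}$. The Aleksandrov estimate \cite[Theorem 9.1]{GT} yields
$$\sup_\Omega w\leq C+C\big\|d^{-\frac{n-1}n}\big\|_{L^n(\Omega)}\leq C+C\Big(1+\sup_\Omega w\Big)^{\frac{n-1}{n(1-\theta)}}.$$
The last exponent is less than $1$ because $\theta<1/n$. So again $w\leq C$.

\smallskip
\noindent{\it Step 5: Conclusion.} Denote the pair in \eqref{trunc} by $(u^{(k)},w^{(k)})$. By Steps 3 and 4, there is $k_0$ such that $k_0^{\theta-1}<w^{(k)}<k_0^{1-\theta}$ for all $k\geq k_0$. For these $k$, we have $w^{(k)}=(\det D^2u^{(k)})^{\theta-1}$ and $u^{(k)}\in\K_{k_0}$. Thus
$$E(u^{(k_0)})\leq E(u^{(k)})=\min_{\K_k}E.$$
Since $\K=\bigcup_k\K_k$, the function $u^{(k_0)}$ minimizes $E$ over $\K$. It lies in every $W^{4,q}(\Omega)$ by (A).
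\end{proof}

\section{Proofs of the main results}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
Constants $C$ do not depend on $\e$, which is small.

\smallskip
\noindent{\it Step 1: Existence and uniqueness.} If $v\in\K$ and $|v|\leq M$, then $|Dv|\leq M':=2M/\dist(\Omega_0,\p\Omega)$ in $\Omega_0$. Let $\tilde F(x,z,p)=F(x,T_1(z),T_2(p))$, where $T_1$ and $T_2$ are fixed bounded smooth maps that equal the identity for $|z|\leq M$ and $|p|\leq M'$, respectively. Let $\tilde E_\e$ be the energy of $\tilde F$. It agrees with $E_\e$ on $\{v\in\K:|v|\leq M\}$.

Proposition \ref{exist} applies to $\tilde E_\e/\e$, with $H^1=\e^{-1}\chi_\e[\tilde F(x,z,p)-\tilde F(x,z,0)]$. Let $u_\e$ be the minimizer it provides. Since $D^2\varphi_\e\geq c\e I_n$ and $G\geq\log$, we have
$$\tilde E_\e(u_\e)\leq\tilde E_\e(\varphi_\e)\leq C+C\e|\log\e|\leq C.$$
By Lemma \ref{Rlem}(a), $\int_{\Omega\setminus\Omega_0}(u_\e-\varphi_\e)^2dx\leq C\e$. Hence
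\begin{equation}\label{out}
\|u_\e-\varphi\|_{L^2(\Omega\setminus\Omega_0)}\leq C\e^{\frac1{3n^2}},
\end{equation}
where $C$ depends on $F$ only through $\sup_{\Omega_0\times\R\times\R^n}|\tilde F|$. By \eqref{M}, $|u_\e|\leq M-1$ for $\e<\e_0$. The truncation is thus inactive, and $u_\e$ is a minimizing solution.

Now let $F$ be convex in $(z,p)$, and let $u$ be any solution. The functional $E_\e-\e\cR$ is convex. Its derivative at $u$ in the direction $v-u$ is $\int_\Omega f_\e(v-u)\,dx$, because $\chi_\e F_p$ vanishes near $\p\Omega_0$. By Lemma \ref{Rlem}(b),
\begin{equation}\label{stab}
E_\e(v)-E_\e(u)\geq c(u)\,\e\int_\Omega\min\{|D^2(v-u)|,|D^2(v-u)|^2\}\,dx\quad\text{for all }v\in\K.
\end{equation}
So $u$ is the unique minimizer of $E_\e$ over $\K$. This proves (i).

\smallskip
\noindent{\it Step 2: Energy comparison.} Let $u_\e$ be any minimizing solution. Comparison with $\varphi_\e$ shows, as above, that it satisfies \eqref{out}. Put $Q(v)=\frac12\int_{\Omega_0}(v-g)^2dx$ and $\gamma=\frac1{6n^2(n+2)}$. By Lemma \ref{proj}, there is $v_\e\in\bar S$ with $\|u_\e-v_\e\|_{W^{1,2}(\Omega_0)}\leq C\e^\gamma$. Since $F$ is locally Lipschitz and $\cR\geq-C$,
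$$E_\e(u_\e)\geq J(v_\e)+\delta_\e Q(v_\e)-C\e^\gamma.$$

For $v\in\bar S$, let $\tilde v=(1-\e)v+\e\varphi+\varphi_\e-\varphi$. Then $\tilde v=\varphi_\e$ outside $\Omega_0$, $\|\tilde v-v\|_{W^{1,\infty}(\Omega)}\leq C\e^\gamma$, and $D^2\tilde v\geq c\e I_n$ in the sense of distributions. Take $\xi\in C_c^\infty(\Omega)$ equal to $1$ near $\ov{\Omega_0}$, and set $v^h=\xi\tilde v_h+(1-\xi)\tilde v$, where $\tilde v_h$ is the mollification of $\tilde v$ at scale $h$. Note that $\tilde v$ is smooth near $\operatorname{supp}(1-\xi)\cap\ov\Omega$. So, for small $h$, we have $v^h\in\K$, $|v^h|\leq M$ and $D^2v^h\geq\frac c2\e I_n$. Also $B(v^h)=B(\varphi_\e)\leq C$. Thus $\cR(v^h)\leq C|\log\e|$, and
$$E_\e(u_\e)\leq\limsup_{h\to0}E_\e(v^h)\leq J(v)+\delta_\e Q(v)+C\e^\gamma.$$
Combining the two bounds gives
\begin{equation}\label{comp}
J(v_\e)+\delta_\e Q(v_\e)\leq J(v)+\delta_\e Q(v)+C\e^\gamma\quad\text{for all }v\in\bar S.
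\end{equation}

\noindent{\it Step 3: Convergence.} The functions $u_\e$ are convex and bounded by $M$. Along a subsequence, they converge locally uniformly to some $u$, and $u\in\bar S$ by \eqref{out}. Then $v_\e\to u$ in $\bar S$, and \eqref{comp} gives $u\in\cM$. This proves (ii).

Let $\delta=1$ and $v\in\cM$. Since $J(v_\e)\geq J(v)$, \eqref{comp} gives $Q(v_\e)\leq Q(v)+C\e^\gamma|\log\e|$. Thus $u$ is a point of $\cM$ nearest to $g$. The whole family converges whenever this point is unique. That is the case if $g\in\cM$, and also if $F$ is convex in $(z,p)$, since $\cM$ is then convex. In general, if $u$ is nearest to $g$, the strict convexity of the $L^2$ norm shows that $u$ is the only point of $\cM$ nearest to $g+t(u-g)$, for $0<t\leq1$. This gives the density statement in (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nosel}]
All Lagrangians $F(x,z)$ in this proof are smooth, radial in $x$ and convex in $z$, with $F_z$ bounded. By Theorem \ref{main} with $\chi_\e=1_{B_1}$ and $\delta=0$, the solution $u_\e$ of \eqref{sys}--\eqref{fold} exists and is unique for small $\e$. It is therefore radial. We view radial functions as functions of $r=|x|$.

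For $0<a<b<1$, choose a smooth $\sigma\geq0$ with $\{\sigma>0\}=(a,b)$, and set
$$L_{a,b}(x,z)=|x|^{1-n}\sigma''(|x|)\,z.$$
Integration by parts along rays shows that $\int_{B_1}L_{a,b}(x,v)\,dx\geq0$ for all convex $v$. For radial $v$, equality holds exactly when $v'$ is constant on $(a,b)$.

\smallskip
\noindent{\it Step 1: Reduction to finite sums.} For fixed $\e$, the solution depends continuously on $F$. Indeed, let $u$ and $\hat u$ be the solutions for $F$ and $\hat F$. The minimality of $\hat u$ gives, for the energy of $F$,
$$E_\e(\hat u)-E_\e(u)\leq2|B_1|\sup_{B_1\times[-M,M]}|F-\hat F|.$$
If the right-hand side tends to $0$, then $D^2\hat u\to D^2u$ in $L^1$ by \eqref{stab}. As the boundary values agree, $\hat u\to u$ in $L^1$, and hence locally uniformly by convexity.

We will give Lagrangians $F_0,F_1,\dots$, a difference quotient $\mathfrak s(v)$ of $v$ between two fixed radii, and numbers $s_-<s_+$ with the following property.
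\begin{quote}
$(*)$ Let $k\geq1$ and $t_1,\dots,t_k>0$. Every limit point $u$, as $\e\to0$, of the solutions for $F^{(k)}=F_0+\sum_{j=1}^kt_jF_j$ satisfies $\mathfrak s(u)\leq s_-$ if $k$ is odd, and $\mathfrak s(u)\geq s_+$ if $k$ is even.
\end{quote}
This implies the theorem. Impose in advance upper bounds on the $t_j$ so that $F=F_0+\sum_jt_jF_j$ converges absolutely in each $C^m_{\rm loc}$ and has $F_z$ bounded. One $\e_0$ then serves for $F$ and all its partial sums. Having chosen $t_1,\dots,t_k$, choose $\e_k<\min\{\e_0,1/k\}$ so that the solution for $F^{(k)}$ at $\e_k$ satisfies the inequality in $(*)$ up to an error $1/k$. Then restrict the later $t_j$ so that passing from $F^{(k)}$ to $F$ changes $\mathfrak s(u_{\e_k})$ by at most $1/k$. Each $t_j$ is subject to finitely many restrictions. For the resulting $F$, the sequence $\mathfrak s(u_{\e_k})$ does not converge.

\smallskip
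\noindent{\it Step 2: A comparison inequality.} In both constructions below, the functional $J$ of $F^{(k)}$ is nonnegative on all convex functions, and $\min_{\bar S}J=0$. Fix $k$, and let $u_\e\to u$ along a sequence. By Theorem \ref{main}(ii), $u\in\bar S$ and $J(u)=0$. For any $v\in\bar S$ with $J(v)=0$, the equation gives
$$\e\int_{B_2}U_\e^{ij}(w_\e)_{ij}(v-u_\e)\,dx\leq J(v)-J(u_\e)-\frac1\e\int_{B_2\setminus B_1}(u_\e-\varphi)^2dx\leq0.$$
By mollification, \eqref{green} holds for $\phi=v-u_\e$ with $D^2v$ a measure. We discard its nonnegative singular part, and from now on $D^2v$ denotes the a.e.\ Hessian. This gives
\begin{equation}\label{key}
\int_{B_2}w_\e U_\e^{ij}(v-u_\e)_{ij}\,dx+\beta_\e\leq0,\qquad\beta_\e:=|\p B_1|\,u_\e'(2)^{n-1}\big(u_\e'(2)-2\big).
\end{equation}
Since $u_\e'(2)\geq u_\e'(r)\to r$ for $1<r<2$, we have $\liminf\beta_\e\geq0$.

\smallskip
\noindent{\it Step 3: The case $\theta>0$.} Let $s_k=1/4$ for odd $k$ and $s_k=3/4$ for even $k$. Choose a decreasing sequence $a_k\in(0,1/3)$ and an increasing sequence $b_k\in(2/3,1)$ with
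$$\frac{a_k^n}{a_k^n+1-b_k^n}=s_k^n.$$
Take $F_0=0$, $F_k=L_{a_k,b_k}$ and $\mathfrak s(v)=3(v(2/3)-v(1/3))$. At stage $k$, the limit $u$ has constant slope $s=\mathfrak s(u)\in[0,1]$ on $(a_k,b_k)$. We show that $s=s_k$, which gives $(*)$.

Write $\alpha_1=a_k^n$, $\alpha_2=1-b_k^n$ and $d_\e=\det D^2u_\e$. Define $v\in\bar S$ by $v(1)=1/2$ and
$$v'(r)^n=\frac1{\alpha_1+\alpha_2}\int_{(0,r)\setminus(a_k,b_k)}nt^{n-1}\,dt\qquad(0\leq r\leq1).$$
Then $J(v)=0$ and $\int_{B_1}(\det D^2v)^\theta dx=|B_1|(\alpha_1+\alpha_2)^{1-\theta}$. By \eqref{key} and the concavity of $G\circ\det$,
\begin{equation}\label{low}
|B_1|(\alpha_1+\alpha_2)^{1-\theta}+|B_2\setminus B_1|+\theta\beta_\e\leq\int_{B_2}d_\e^\theta\,dx.
\end{equation}
For $0\leq r<t\leq2$, H\"older's inequality gives
\begin{equation}\label{hol}
\int_{B_t\setminus B_r}d_\e^\theta\,dx\leq|B_1|(t^n-r^n)^{1-\theta}\big(u_\e'(t)^n-u_\e'(r)^n\big)^\theta.
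\end{equation}
Taking $r=0$ and $t=2$, we see from \eqref{low} that $u_\e'(2)$ is bounded. Next, divide $(0,2)$ at the points $a_k+\lambda$, $b_k-\lambda$, $1+\lambda$ and $2-\lambda$, with $\lambda>0$ small. At these points, $u_\e'$ tends to $s$, $s$, $1+\lambda$ and $2-\lambda$. Apply \eqref{hol} on the five intervals, let $\e\to0$, and then let $\lambda\to0$. From \eqref{low}, we obtain
$$(\alpha_1+\alpha_2)^{1-\theta}\leq\alpha_1^{1-\theta}(s^n)^\theta+\alpha_2^{1-\theta}(1-s^n)^\theta.$$
This is the case of equality in H\"older's inequality for sums. Hence $s^n=\alpha_1/(\alpha_1+\alpha_2)=s_k^n$.

\smallskip
\noindent{\it Step 4: The case $\theta=0$.} Set
$$\ell=\frac1{400n},\quad a'=1-3\ell,\quad a=1-2\ell,\quad b=1-\ell,\quad z_0=\frac{b^2}2,\quad\eta_k=100^{-k-1}\ell.$$
For $k\geq1$, let
$$(r_k,z_k)=\begin{cases}(a+\eta_k,\ z_0+\eta_k/4)&\text{if $k$ is odd},\\(a,\ z_0+\eta_k)&\text{if $k$ is even}.\end{cases}$$
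Let $\Phi\geq0$ be smooth and convex, with bounded derivative and $\{\Phi=0\}=(-\infty,0]$. Let $\xi_k\geq0$ be smooth and radial, with $\{\xi_k>0\}=B_{r_k}$. Take
$$F_0=\Phi(z_0-z)+L_{a,b},\qquad F_k=\xi_k(x)\Phi(z-z_k),\qquad\mathfrak s(v)=\frac{v(b)-v(a)}\ell.$$
At stage $k$, a radial $v\in\bar S$ has $J(v)=0$ exactly when
\begin{equation}\label{zero}
v(0)\geq z_0,\qquad v'\text{ is constant on }(a,b),\qquad v(r_j)\leq z_j\quad(1\leq j\leq k).
\end{equation}
One such function is $\max\{z_0,\varphi\}$. The limit $u$ is another. Put $s=\mathfrak s(u)\geq0$ and $m=u(a)-u(0)$. By \eqref{zero},
\begin{equation}\label{room}
m\leq(1/4-s)\eta_k\quad\text{if $k$ is odd},\qquad m\leq\eta_k\quad\text{if $k$ is even}.
\end{equation}

We have $u_\e^{ii}\geq2n-\Delta u_\e$, and $\int_A\Delta u_\e\,dx\to n|A|$ for each centered annulus $A\subset\subset B_2\setminus\ov{B_1}$. Hence $\liminf\int_{B_2\setminus B_1}u_\e^{ii}\,dx\geq n|B_2\setminus B_1|$. Since $w_\e U_\e^{ij}=u_\e^{ij}$, \eqref{key} yields
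\begin{equation}\label{key0}
\limsup_{\e\to0}\int_{B_1}u_\e^{ij}(v_\e)_{ij}\,dx\leq n|B_1|
\end{equation}
for any radial functions $v_\e\in\bar S$ that satisfy \eqref{zero}.

Let $0<\Lambda\leq1.01$ and $1/400\leq t\leq1/8$ satisfy
\begin{equation}\label{adm}
\Lambda m+t(r_k-a)<z_k-z_0.
\end{equation}
Define $v_\e=\max\{\tilde v_\e,\varphi\}$, where
$$\tilde v_\e(0)=z_0,\qquad\tilde v_\e'(r)=\begin{cases}\Lambda u_\e'(\min\{r,a'\})&\text{if }r<a,\\t&\text{if }r>a.\end{cases}$$
We check that $v_\e$ can be used in \eqref{key0} for small $\e$. First, $u_\e'(a')\leq m/\ell+o(1)\leq10^{-4}+o(1)$, so $\tilde v_\e$ is convex. Next,
$$\tilde v_\e(a)\leq z_0+\Lambda m+o(1)\leq z_0+2\eta_k,\qquad\tilde v_\e(1)\leq z_0+2\eta_k+\ell/4<1/2.$$
Since $t<1$, it follows that $v_\e=\varphi$ outside $B_1$. In $B_b$, we have $\tilde v_\e\geq z_0\geq\varphi$, so $v_\e=\tilde v_\e$. For $j<k$,
$$v_\e(r_j)-z_0\leq2\eta_k+(r_j-a)/8\leq z_j-z_0.$$
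For $j=k$, the required inequality follows from \eqref{adm}.

The integrand in \eqref{key0} is nonnegative. It equals $n\Lambda$ in $B_{a'}$ and $(n-1)t/u_\e'$ in $B_b\setminus B_a$. By Fatou's lemma, $s>0$ and
\begin{equation}\label{final}
n\Lambda(a')^n+(n-1)\frac ts(b^n-a^n)\leq n.
\end{equation}
Note that $(a')^n\geq1-3n\ell=0.9925$.

Suppose that $k$ is odd and $s\geq1/200$. Then $m\leq0.245\,\eta_k$ by \eqref{room}, so $\Lambda=1.01$ and $t=1/400$ satisfy \eqref{adm}. But $1.01\,(a')^n>1$, contradicting \eqref{final}. Hence $s<1/200$.

If $k$ is even, then \eqref{adm} holds for $t=1/8$ and every $\Lambda<1$. Let $\Lambda\to1$ in \eqref{final}, and use $b^n-a^n\geq0.99\,n\ell$ and $1-(a')^n\leq3n\ell$. This gives
$$s\geq\frac{0.99\,(n-1)}{24n}>\frac1{50}.$$
Thus $(*)$ holds with $s_-=1/200$ and $s_+=1/50$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{newt}]
By Proposition \ref{exist}, the functional
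$$N_\e(v)=\int_\Omega\Big[\frac{\chi_\e}{1+|Dv|^2}+\frac1{2\e}\min\{v+L,0\}^2\Big]dx+\e\cR(v)$$
has a minimizer $u_\e$ over $\K$ that solves the stated system. For each $v\in\K\cap\mathcal N$, we have $\limsup_{\e\to0}N_\e(u_\e)\leq N(v)$. Since $\cR\geq-C$, this gives $\int_\Omega\min\{u_\e+L,0\}^2dx\leq C\e$. Also $u_\e\leq0$. The convex functions $u_\e$ are therefore bounded in $L^1(\Omega)$, and a subsequence converges locally uniformly, with gradients converging a.e., to some $u\in\mathcal N$. By bounded convergence, $N(u)\leq N(v)$ for all $v\in\K\cap\mathcal N$.

As $N$ is continuous under locally uniform convergence, it remains to show that $\K\cap\mathcal N$ is dense in $\mathcal N$. Any element of $\mathcal N$ is a locally uniform limit of uniformly convex functions $\hat v\in C^\infty(\ov\Omega)$ with $-L<\hat v<0$ on $\ov\Omega$: dilate it, mollify it, and take a convex combination with one fixed function of this kind. For large $j$, a regularized maximum of $\hat v$ and $j\rho$, with regularization parameter less than $\min|\hat v|$, belongs to $\K\cap\mathcal N$ and equals $\hat v$ on any given compact subset of $\Omega$. This proves the density, and the theorem.
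\end{proof}

\end{document}
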